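\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wX}{\widetilde{X}}

\title{Uniform Quantum Ergodicity by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the uniform quantum ergodicity theorem of Ma-Ma for a series of unitary flat bundles. Semiclassical and geometric quantizations are replaced by Bessel's inequality, Green's formula and the mean ergodic theorem.
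\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

By the \emph{quantum ergodicity} (QE) theorem of Shnirelman \cite{Sh}, Zelditch \cite{Ze} and Colin de Verdi\`ere \cite{CdV}, ergodicity of the geodesic flow forces almost all Laplace eigenfunctions of a closed manifold to equidistribute.

Ma-Ma \cite{MM} proved a version for an infinite series of unitary flat bundles, in which both the convergence and the size of the exceptional set are controlled uniformly along the series. They derived this \emph{uniform quantum ergodicity} (UQE) by combining the Weyl and Berezin-Toeplitz quantizations. Here we prove it without either.

\subsection{Main results}

Let $X$ be a closed connected Riemannian manifold of dimension $m$, with universal covering $\wX$ and fundamental group $\Gamma$. Let $L$ be a positive Hermitian holomorphic line bundle over a compact complex manifold $N$, and give $N$ the associated K\"ahler volume. Suppose that $\Gamma$ acts on $L\to N$, preserving the holomorphic and Hermitian structures. Put
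\begin{equation}
V_p=H^{(0,0)}(N,L^p),\quad d_p=\dim V_p,\quad F_p=\wX\times_\Gamma V_p,\quad \sN=\wX\times_\Gamma N.
\end{equation}
With the $L^2$-product on $V_p$, each $F_p$ is a unitary flat bundle over $X$. Indices $p$ with $d_p=0$ are omitted throughout. Let $\{u_{p,j}\}_{j\in\mathbb N}$ be an orthonormal eigenbasis of the nonnegative Laplacian of $F_p$, and write
\begin{equation}
\Delta^{F_p}u_{p,j}=\lambda_{p,j}u_{p,j},\qquad n_p(\lambda)=|\{j\mid\lambda_{p,j}\leqslant\lambda\}|.
\end{equation}
A section $u$ of $F_p$ is a $\Gamma$-equivariant map $\wX\to V_p$. It therefore has values $u(x,z)\in L^p_z$, and $|u|^2$ is a function on $\sN$ with integral $\|u\|^2_{L^2(X,F_p)}$.

Let $q\colon\sN\to X$ be the projection. The geodesic flow of $\wX$, acting trivially on $N$, induces the \emph{horizontal geodesic flow} $(\bm g_t)_{t\in\mathbb R}$ on
\begin{equation}
q^*(T^*X)=T^*\wX\times_\Gamma N\qquad\text{and}\qquad q^*(S^*X)=S^*\wX\times_\Gamma N.
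\end{equation}
We denote by $\overline\mu_{\sN}$ and $\overline\mu_{q^*(S^*X)}$ the probability measures induced by the volume of $N$ together with, respectively, the Riemannian and the Liouville measure.

\subsubsection{The UQE}

The following is the main theorem of Ma-Ma \cite[Theorem 1.3]{MM}.

\begin{theo}\label{T1}
Assume that $(\bm g_t)_{t\in\mathbb R}$ is ergodic on $(q^*(S^*X),\overline\mu_{q^*(S^*X)})$. Then there is $\mathbb B\subseteq\mathbb N^2$ with
\begin{equation}\label{dens}
\lim_{\lambda\to\infty}\inf_p\frac{|\{j\mid(p,j)\in\mathbb B,\ \lambda_{p,j}\leqslant\lambda\}|}{n_p(\lambda)}=1
\end{equation}
such that every continuous function $\sA$ on $\sN$ satisfies
\begin{equation}
\lim_{\lambda\to\infty}\sup_{\substack{(p,j)\in\mathbb B,\\ \lambda_{p,j}\geqslant\lambda}}\bigg|\int_{\sN}\sA|u_{p,j}|^2dxdz-\int_{\sN}\sA\,d\overline\mu_{\sN}\bigg|=0.
\end{equation}
\end{theo}

\subsubsection{Momentum variables}

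We also recover the full and integrated versions \cite[Theorems 4.8, 4.9]{MM}. They are stated in terms of the mixed quantization $\op_h(T_{\sA,p})$ of a symbol $\sA\in S^0(q^*(T^*X))$, whose definition is recalled in \S\,\ref{s4.1}. Set $h_{p,j}=\max(1,\lambda_{p,j})^{-1/2}$ and
\begin{equation}\label{omega}
\omega_{p,j}(\sA)=\big\langle\op_{h_{p,j}}(T_{\sA,p})u_{p,j},u_{p,j}\big\rangle_{L^2(X,F_p)}-\int_{q^*(S^*X)}\sA\,d\overline\mu_{q^*(S^*X)}.
\end{equation}

\begin{theo}\label{T2}
Under the assumption of Theorem \ref{T1}, every $\sA\in S^0(q^*(T^*X))$ satisfies
\begin{equation}\label{int}
\lim_{\lambda\to\infty}\sup_p\frac1{d_p\lambda^{m/2}}\sum_{\lambda_{p,j}\leqslant\lambda}|\omega_{p,j}(\sA)|^2=0.
\end{equation}
Moreover, there is a single set $\mathbb B\subseteq\mathbb N^2$ satisfying \eqref{dens} such that, for all these $\sA$,
\begin{equation}\label{full}
\lim_{\lambda\to\infty}\sup_{(p,j)\in\mathbb B,\ \lambda_{p,j}\geqslant\lambda}|\omega_{p,j}(\sA)|=0.
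\end{equation}
\end{theo}

\subsection{Main technique}

For fixed $z\in N$, an eigensection $u(\cdot,z)$ is a \emph{scalar} eigenfunction on $\wX$. Hence the correlation $\langle u(y,z),u(x,z)\rangle$ is annihilated by $\Delta_x-\Delta_y$. We put $y=\exp_x(hv)$ and integrate this correlation against scalar kernels $k(x,v,z)$. The proof rests on three facts.
\begin{enumerate}
\item By Bessel's inequality, the squares of these integrals, summed over the \emph{whole} eigenbasis, total at most $Cd_ph^{-m}\|k\|_{L^2}^2$.
\item By Green's formula, the integrals vanish when $k$ is a suitable $O(h)$ perturbation of $\cD f$, where $\cD=\sum_i\pa_{x_i}\pa_{v_i}$.
\item The Fourier transform in $v$ turns $\cD$ into the generator of $\bm g_t$. By ergodicity, every kernel with mean zero on each shell $\{|v|=r\}$ is then an $L^2$-limit of kernels $\cD f$.
\end{enumerate}
Theorem \ref{T1} follows by taking for $k$ the product of $\sA$ with an approximate identity in $v$. The kernels do not depend on $p$, which enters the estimates only through the factor $d_p$ in (1). This is the reason for the uniformity.

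\subsection{Comparison with previous work}

The proof in \cite{MM} develops, with constants independent of the bundle, a matrix-valued Weyl calculus, a functional calculus based on the Helffer-Sj\"ostrand formula and Beals' theorem, a local Weyl law and an Egorov theorem. These are then applied to Toeplitz-valued symbols. Related QE theorems were obtained by Ceki\'c-Lefeuvre \cite{CL} through their Borel-Weil calculus, and by Ben Ovadia-Ma-Rodriguez-Hertz \cite{BMR} through mixed quantization. Fu-Gong-Wang \cite{FGW} developed a uniform calculus on flat Hilbert bundles.

Our proof of Theorem \ref{T1} uses no pseudodifferential operator, no Toeplitz operator and no spectral asymptotics. When $N$ is a point, it proves the classical QE on $X$ by the same means. Theorem \ref{T2} is a statement about Weyl operators, and to deduce it we quote two textbook facts on scalar operators on $\mathbb R^m$: boundedness on $L^2$ and the leading term of a product. We do not revisit the criterion \cite[Theorem 1.4]{MM} for the ergodicity assumption to hold.

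Several ideas are borrowed. That ergodicity makes the diagonal Bergman kernel constant was observed in \cite[\S\,4.4]{MM}. The argument closest to ours is due to Anantharaman \cite{An}, who bounds the quantum variance on large regular graphs by Hilbert-Schmidt norms of kernels and exploits commutators with the adjacency operator. Hilbert-Schmidt bounds for the variance also appear in Anantharaman-Le Masson \cite{ALM}, Le Masson-Sahlsten \cite{LS} and Dyatlov-Guillarmou \cite[Appendix D]{DG}. Lemma \ref{green} is a geometric form of the usual derivation of the transport equation for Wigner transforms, see Lions-Paul \cite{LP}. The extraction in \S\,\ref{s3.3} and the homogeneous extension of symbols in \S\,\ref{s4.3} are standard, see \cite{Dy,No}.

\subsection{Organization of the paper}

The three facts above are established in \S\,\ref{s2}. Theorem \ref{T1} is deduced from them in \S\,\ref{s3}, and Theorem \ref{T2} in \S\,\ref{s4}.

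\subsection{Notations}

The ergodicity assumption is in force from now on. Constants are always independent of $p,j,h$ and $\lambda$. We write $dx$, $dz$ and $dv$ for the Riemannian measures on $\wX$, $N$ and $T_x\wX$. Functions on a quotient by $\Gamma$ are identified with their invariant lifts. We fix $\theta\in\sC_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$.

\section{Kernels on Unitary Flat Bundles}\label{s2}

This section contains the core of the proof. Bessel's inequality is applied in \S\,\ref{s2.1}, Green's formula in \S\,\ref{s2.2} and ergodicity in \S\,\ref{s2.3}. Proposition \ref{key} combines them.

\subsection{Bessel's inequality}\label{s2.1}

Using the metric, identify $q^*(T^*X)$ with $\sT=T\wX\times_\Gamma N$, whose points we write as $(x,v,z)$. The flow $\bm g_t$ preserves $|v|$ and the measure $dxdvdz$. We say that $k_h\to k$ in $\sC_c(\sT)$ if the convergence as $h\to0$ is uniform and the supports stay in a fixed compact set. For $k\in\sC_c(\sT)$, $h>0$ and $u\in\sC^\infty(X,F_p)$, put
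\begin{equation}
I_h(k,u)=\int_{\sT}k(x,v,z)\big\langle u(\exp_x(hv),z),u(x,z)\big\rangle_{L^p_z}\,dxdvdz.
\end{equation}
Let $J(x,v)=1+O(|v|^2)$ be the Jacobian of $\exp_x$ at $v$. Fix $r_0>0$, smaller than the injectivity radius of $X$, such that $J\geqslant1/2$ for $|v|\leqslant r_0$.

\begin{lemma}\label{bessel}
If $k\in\sC_c(\sT)$ is supported in $\{|v|\leqslant r_0/h\}$, then
\begin{equation}
\sum_{j\in\mathbb N}|I_h(k,u_{p,j})|^2\leqslant\frac{2d_ph^{-m}}{\mathrm{Vol}(N)}\|k\|^2_{L^2(\sT)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\{s_i\}$ be an orthonormal basis of $V_p$. The function $\sum_i|s_i(z)|^2$ does not depend on the basis, so it is $\Gamma$-invariant. It thus defines a continuous $\bm g_t$-invariant function on $q^*(S^*X)$, which is constant by ergodicity. Integration over $N$ shows that the constant is $\beta=d_p/\mathrm{Vol}(N)$. Hence $|s(z)|^2\leqslant\beta\|s\|^2$ for all $s\in V_p$.

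Fix $(x,z)$ and let $\Lambda_{x,z}u=\int k(x,v,z)u(\exp_x(hv),z)dv\in L^p_z$. The ball of radius $r_0$ about $x$ injects into $X$, so the Cauchy-Schwarz inequality and the substitution $y=\exp_x(hv)$ give
\[
|\Lambda_{x,z}u|^2\leqslant2\beta h^{-m}\|u\|^2_{L^2(X,F_p)}\int|k(x,v,z)|^2dv.
\]
Since $L^p_z$ is a line, $\Lambda_{x,z}$ is a bounded linear functional on $L^2(X,F_p)$, and Bessel's inequality yields
\[
\sum_j|\Lambda_{x,z}u_{p,j}|^2\leqslant2\beta h^{-m}\int|k(x,v,z)|^2dv.
\]
Integrate over $\sN$ and use $|I_h(k,u_{p,j})|^2\leqslant\int_{\sN}|\Lambda_{x,z}u_{p,j}|^2dxdz$.
\end{proof}

\subsection{Green's formula}\label{s2.2}

Define a differential operator $\cD$ on $\sT$ by
\begin{equation}
\cD f(x,v,z)=\sum_{i=1}^m\pa_{x_i}\pa_{v_i}f(x,v,z),
\end{equation}
computed in normal coordinates centred at $x$ and the induced coordinates on $T\wX$. Invariantly, $\cD f$ is the trace of the horizontal covariant derivative of the vertical gradient of $f$.

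\begin{lemma}\label{green}
For $f\in\sC_c^\infty(\sT)$, there are kernels $k'_h\to\cD f$ in $\sC_c(\sT)$, defined for small $h$, such that $I_h(k'_h,u_{p,j})=0$ for all $p$ and $j$.
\end{lemma}

\begin{proof}
Let $Y=(\wX\times\wX)\times_\Gamma N$. The map $\Phi_h(x,v,z)=(x,\exp_x(hv),z)$ embeds $\{|v|<r_0/h\}\subset\sT$ as an open subset of $Y$. For small $h$, define $G_h\in\sC_c^\infty(Y)$ by $G_h\circ\Phi_h=f$ on this subset and by zero elsewhere. Put
\[
k'_h=\tfrac h2J(x,hv)\cdot\big((\Delta_x-\Delta_y)G_h\big)\circ\Phi_h,
\]
which is supported in $\mathrm{supp}(f)$. For $u=u_{p,j}$, the function $w=\langle u(y,z),u(x,z)\rangle$ on $Y$ satisfies $\Delta_xw=\lambda_{p,j}w=\Delta_yw$. By Green's formula,
\[
I_h(k'_h,u)=\tfrac12h^{1-m}\int_Yw\,(\Delta_x-\Delta_y)G_h\,dxdydz=0.
\]

To find the limit of $k'_h$, use normal coordinates centred at the point under consideration. The Christoffel symbols vanish at the origin, so the geodesic equation gives $\exp_x(v)=x+v+O(|x|^3+|v|^3)$. The smooth map $\zeta(x,y)=\exp_x^{-1}(y)$ therefore equals $y-x+O(|x|^3+|y|^3)$. At $x=0$, $y=hv$, with $v$ bounded, we obtain
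\[
\pa_{x_i}\zeta=-e_i+O(h^2),\qquad\pa_{x_i}^2\zeta=O(h),
\]
where $\{e_i\}$ is the standard basis, and
\[
\Delta_x=-\sum_i\pa_{x_i}^2,\qquad\Delta_y=-\sum_i\pa_{y_i}^2+O(h^2)\pa_y^2+O(h)\pa_y.
\]
Since $G_h=f(x,\zeta(x,y)/h,z)$ and $\zeta(0,y)=y$, the chain rule gives
\[
\Delta_xG_h=-h^{-2}\sum_i\pa_{v_i}^2f+2h^{-1}\cD f+O(1),\qquad\Delta_yG_h=-h^{-2}\sum_i\pa_{v_i}^2f+O(1).
\]
The errors are uniform by compactness. Hence $k'_h=\cD f+O(h)$.
\end{proof}

\subsection{The ergodic theorem}\label{s2.3}

Call a function on $\sT$ \emph{radial} if it depends only on $|v|$. The orthogonal projection $\Pi$ of $L^2(\sT)$ onto the radial functions averages over each shell $\{(x,v,z)\in\sT\mid|v|=r\}$. Consider the fibrewise Fourier transform
\begin{equation}
\cF f(x,\xi,z)=\int_{T_x\wX}e^{i\langle\xi,v\rangle}f(x,v,z)dv.
\end{equation}
It is a multiple of a unitary operator and maps the radial subspace onto itself, so it commutes with $\Pi$.

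Let $H$ be the generator of $\bm g_t$. At the centre of normal coordinates the first derivatives of the metric vanish, so that $H=\sum_i\xi_i\pa_{x_i}$ there and $\pa_{x_i}$ commutes with $\cF$. An integration by parts in $v$ gives
\begin{equation}\label{inter}
H\cF f=i\cF\cD f
\end{equation}
for every smooth $f$ that decays rapidly in $v$ together with its derivatives.

\begin{lemma}\label{dense}
The $L^2$-closure of $\cD\sC_c^\infty(\sT)$ contains $\ker\Pi$.
\end{lemma}

\begin{proof}
For $b\in\sC_c^\infty(\sT)$, let $b_T=\frac1T\int_0^Tb\circ\bm g_t\,dt$. Then
\[
b-b_T=H\Big(\int_0^T\big(\tfrac tT-1\big)\,b\circ\bm g_t\,dt\Big)\in H\sC_c^\infty(\sT).
\]
On the shell of radius $r>0$, the flow is a copy of the flow on $q^*(S^*X)$ run at speed $r$, so it is ergodic. By von Neumann's mean ergodic theorem on each shell and dominated convergence in $r$, we have $b_T\to\Pi b$ in $L^2(\sT)$ as $T\to\infty$. The functions $b-\Pi b$ are dense in $\ker\Pi$, so $\ker\Pi$ lies in the closure of $H\sC_c^\infty(\sT)$.

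Applying $\cF^{-1}$ and \eqref{inter}, we see that $\ker\Pi$ lies in the closure of $\cD\cF^{-1}\sC_c^\infty(\sT)$. Each $f\in\cF^{-1}\sC_c^\infty(\sT)$ decays rapidly with its derivatives, so $\cD(\theta(|v|/R)f)\to\cD f$ in $L^2$ as $R\to\infty$.
\end{proof}

\begin{prop}\label{key}
If $k_h\to k$ in $\sC_c(\sT)$ and $\Pi k=0$, then
\begin{equation}
\lim_{h\to0}\sup_p\frac{h^m}{d_p}\sum_{j\in\mathbb N}|I_h(k_h,u_{p,j})|^2=0.
\end{equation}
\end{prop}

\begin{proof}
Take $f\in\sC_c^\infty(\sT)$ and $k'_h$ as in Lemma \ref{green}, so that $I_h(k_h,u_{p,j})=I_h(k_h-k'_h,u_{p,j})$. By Lemma \ref{bessel}, the upper limit in question is at most $2\,\mathrm{Vol}(N)^{-1}\|k-\cD f\|_{L^2}^2$. By Lemma \ref{dense}, this can be made arbitrarily small.
\end{proof}

\section{Uniform Quantum Ergodicity}\label{s3}

We now prove Theorem \ref{T1}. An approximate identity relates $I_h$ to the measures $|u_{p,j}|^2dxdz$ in \S\,\ref{s3.1}. The quantum variance is estimated in \S\,\ref{s3.2}, and $\mathbb B$ is constructed in \S\,\ref{s3.3}.

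\subsection{An approximate identity}\label{s3.1}

For $\delta>0$, fix a continuous radial function $\kappa_\delta\geqslant0$ on $\mathbb R^m$ with integral $1$ and support in $\{|v|\leqslant\delta\}$. We regard it as a function on $\sT$.

\begin{lemma}\label{approx}
If $\sA\in\sC(\sN)$ and $\lambda_{p,j}\leqslant h^{-2}$, then
\begin{equation}
\bigg|I_h(\sA\kappa_\delta,u_{p,j})-\int_{\sN}\sA|u_{p,j}|^2dxdz\bigg|\leqslant\delta\|\sA\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_{p,j}$. Along a geodesic,
\[
|u(\exp_x(hv),z)-u(x,z)|^2\leqslant h|v|^2\int_0^h|\nabla_xu|^2(\exp_x(tv),z)dt.
\]
The point $(\exp_x(tv),z)$ is the projection of $\bm g_t(x,v,z)$ to $\sN$, and the measure $\kappa_\delta\,dxdvdz$ is $\bm g_t$-invariant. The integral of the left side against this measure is thus at most $h^2\delta^2\|\nabla u\|_{L^2}^2=h^2\delta^2\lambda_{p,j}\leqslant\delta^2$. Conclude by the Cauchy-Schwarz inequality.
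\end{proof}

The next crude bound takes the place of the Weyl law.

\begin{lemma}\label{count}
There are $C,\lambda_0>0$ such that for all $p$ and $\lambda\geqslant\lambda_0$,
\begin{equation}
C^{-1}d_p\lambda^{m/2}\leqslant n_p(\lambda)\leqslant Cd_p\lambda^{m/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $h=\lambda^{-1/2}$. Lemma \ref{approx} gives $|I_h(\kappa_{1/2},u_{p,j})|\geqslant1/2$ whenever $\lambda_{p,j}\leqslant\lambda$, so the upper bound follows from Lemma \ref{bessel}.

For the lower bound, divide a fixed coordinate cube of $X$ into $n^m$ equal cubes, and place a rescaled copy of one bump function in each. Multiply these functions by the elements of a parallel orthonormal frame of $F_p$ over the large cube. The products span a space of dimension $d_pn^m$ on which $\|\nabla u\|_{L^2}^2\leqslant Cn^2\|u\|_{L^2}^2$. By the min-max principle, $n_p(Cn^2)\geqslant d_pn^m$ for every $n\geqslant1$.
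\end{proof}

\subsection{The quantum variance}\label{s3.2}

For a family of numbers $\omega=(\omega_{p,j})$, set
\begin{equation}
\Var_\lambda(\omega)=\sup_p\frac1{d_p\lambda^{m/2}}\sum_{\lambda_{p,j}\leqslant\lambda}|\omega_{p,j}|^2.
\end{equation}
By Lemma \ref{count}, we have $\Var_\lambda(\omega)\leqslant C\sup_{p,j}|\omega_{p,j}|^2$ for $\lambda\geqslant\lambda_0$.

\begin{prop}\label{var}
For $\sA\in\sC(\sN)$, the numbers
\[
\omega_{p,j}(\sA)=\int_{\sN}\sA|u_{p,j}|^2dxdz-\int_{\sN}\sA\,d\overline\mu_{\sN}
\]
satisfy $\lim_{\lambda\to\infty}\Var_\lambda(\omega(\sA))=0$.
\end{prop}

\begin{proof}
Subtracting a constant, we may assume that $\sA$ has mean zero. Then $\Pi(\sA\kappa_\delta)=0$. With $h=\lambda^{-1/2}$, Lemma \ref{approx} and Proposition \ref{key} give
\[
\limsup_{\lambda\to\infty}\Var_\lambda(\omega(\sA))\leqslant C\delta^2\|\sA\|_\infty^2,
\]
where $C$ does not depend on $\delta$. Let $\delta\to0$.
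\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{s3.3}

In view of Proposition \ref{var}, it suffices to apply the following lemma with $E=\sC(\sN)$.

\begin{lemma}\label{extract}
Let $\omega_{p,j}$ be uniformly bounded linear functionals on a separable normed space $E$, with $\lim_{\lambda\to\infty}\Var_\lambda(\omega(\sA))=0$ for each $\sA\in E$. Then there is a set $\mathbb B$ satisfying \eqref{dens} such that \eqref{full} holds for every $\sA\in E$.
\end{lemma}

\begin{proof}
Let $\{\sA_i\}_{i\geqslant1}$ be dense in the unit ball of $E$, and put
\[
D_{p,j}=\Big(\sum_i2^{-i}|\omega_{p,j}(\sA_i)|^2\Big)^{1/2}.
\]
By dominated convergence, $\Var_\lambda(D)\leqslant\sum_i2^{-i}\Var_\lambda(\omega(\sA_i))\to0$. Choose a positive nonincreasing function $\eta$ on $[0,\infty)$, tending to $0$, with $\Var_\lambda(D)\leqslant\eta(\lambda)^4$ for $\lambda\geqslant\lambda_0$. Define
\[
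\mathbb B=\{(p,j)\mid D_{p,j}\leqslant\eta(\lambda_{p,j})\}.
\]
If $(p,j)\notin\mathbb B$ and $\lambda_{p,j}\leqslant\lambda$, then $D_{p,j}>\eta(\lambda)$. For each $p$ and $\lambda\geqslant\lambda_0$, the number of such $j$ is therefore at most $\eta(\lambda)^2d_p\lambda^{m/2}\leqslant C\eta(\lambda)^2n_p(\lambda)$. This proves \eqref{dens}. On $\mathbb B$ we have $|\omega_{p,j}(\sA_i)|\leqslant2^{i/2}\eta(\lambda_{p,j})$. So \eqref{full} holds for each $\sA_i$, and by uniform boundedness for all $\sA\in E$.
\end{proof}

\section{Momentum Variables}\label{s4}

Theorem \ref{T2} is another consequence of Proposition \ref{key}. We recall the mixed quantization in \S\,\ref{s4.1}, express it through $I_h$ in \S\,\ref{s4.2}, and conclude in \S\,\ref{s4.3}.

\subsection{The mixed quantization}\label{s4.1}

Fix a finite cover of $X$ by contractible charts $U_\alpha$, a subordinate partition of unity $\phi_\alpha$, and functions $\phi'_\alpha\in\sC_c^\infty(U_\alpha)$ equal to $1$ near $\mathrm{supp}(\phi_\alpha)$. A lift of $U_\alpha$ to $\wX$ trivializes $\sN$ and $F_p$ over $U_\alpha$.

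A symbol has order $\nu$ if its derivatives with $\gamma$ differentiations in $\xi$, and any number in the other variables, are $O(\langle\xi\rangle^{\nu-\gamma})$. This defines the class $S^\nu=S^\nu(q^*(T^*X))$, and likewise symbols on $T^*\mathbb R^m$. For the latter, write
\begin{equation}\label{weyl}
\sigma^ws(x)=(2\pi h)^{-m}\iint e^{i\langle x-y,\xi\rangle/h}\sigma\big(\tfrac{x+y}2,\xi\big)s(y)dyd\xi.
\end{equation}
Let $P_p$ be the orthogonal projection of $L^2(N,L^p)$ onto $V_p$. Following \cite{MM}, for $\sA\in S^0$ we set
\[
T_{\sA,p}(x,\xi)=P_p\sA(x,\xi,\cdot)P_p,\qquad\op_h(T_{\sA,p})=\sum_\alpha\phi'_\alpha(\phi_\alpha T_{\sA,p})^w\phi'_\alpha.
\]
Since $P_pu(x,\cdot)=u(x,\cdot)$, the projections drop out of the matrix coefficient $W_h(\sA,u)=\langle\op_h(T_{\sA,p})u,u\rangle$. With $\sA_z=\sA(\cdot,\cdot,z)$ and $u_z=u(\cdot,z)$, we get
\begin{equation}\label{W}
W_h(\sA,u)=\sum_\alpha\int_N\big\langle\phi'_\alpha(\phi_\alpha\sA_z)^w\phi'_\alpha u_z,u_z\big\rangle_{L^2(U_\alpha)}dz.
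\end{equation}
Only scalar operators occur in \eqref{W}. We use two facts about them, valid on $L^2(\mathbb R^m)$ for $0<h\leqslant1$, see \cite[Theorems 4.18, 4.23]{Zw}.
\begin{itemize}
\item[(a)] There are $C,\ell$, depending only on $m$, such that $\|\sigma^w\|\leqslant C\max_{|\beta|\leqslant\ell}\|\pa^\beta\sigma\|_\infty$ for all $\sigma$ of order $0$.
\item[(b)] If $\sigma_1$ and $\sigma_2$ range over bounded sets of symbols of orders $-\nu$ and $\nu$, then $\|\sigma_1^w\sigma_2^w-(\sigma_1\sigma_2)^w\|=O(h)$ uniformly.
\end{itemize}
Put $\|\sA\|_\ell=\max_{\alpha,|\beta|\leqslant\ell}\|\pa_{x,\xi}^\beta(\phi_\alpha\sA)\|_\infty$. By (a) and \eqref{W},
\begin{equation}\label{bdd}
|W_h(\sA,u)|\leqslant C\|\sA\|_\ell\|u\|_{L^2}^2.
\end{equation}

\subsection{Reduction to kernels}\label{s4.2}

\begin{lemma}\label{shell}
If $\sA$ ranges over a bounded subset of $S^0$ and vanishes on $q^*(S^*X)$, then $W_{h_{p,j}}(\sA,u_{p,j})=O(h_{p,j})$ uniformly.
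\end{lemma}

\begin{proof}
Let $u=u_{p,j}$ and $h=h_{p,j}$. By \eqref{bdd}, we may assume that $\lambda_{p,j}\geqslant1$. Write $\sA=(|\xi|^2-1)c$, with $c$ bounded in $S^{-2}$. The differential operator $Q=\phi'_\alpha(h^2\Delta-1)$ on $\mathbb R^m$ has Weyl symbol $\phi'_\alpha(|\xi|^2-1)$, up to $h$ times a bounded symbol of order $1$. Since $\phi_\alpha\phi'_\alpha=\phi_\alpha$, (a) and (b) give, uniformly in $z$,
\[
(\phi_\alpha\sA_z)^w\phi'_\alpha=(\phi_\alpha\sA_z)^w+O(h)=(\phi_\alpha c_z)^wQ+O(h).
\]
Apply this to $\psi u_z$, where $\psi\in\sC_c^\infty(U_\alpha)$ equals $1$ near $\mathrm{supp}(\phi'_\alpha)$. As $Q(\psi u_z)=0$, we find $\|(\phi_\alpha\sA_z)^w\phi'_\alpha u_z\|_{L^2}\leqslant Ch\|u_z\|_{L^2(U_\alpha)}$. Insert this in \eqref{W}.
\end{proof}

\begin{lemma}\label{compare}
For $k\in\sC_c^\infty(\sT)$, there are kernels $k_h\to k$ in $\sC_c(\sT)$, independent of $p$, such that $W_h(\cF k,u)=I_h(k_h,u)$ for all small $h$ and all $u\in\sC^\infty(X,F_p)$.
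\end{lemma}

\begin{proof}
Let $\varrho$ be the Riemannian density in the chart $U_\alpha$. By \eqref{weyl} and Fourier inversion, the value of $\phi'_\alpha(\phi_\alpha(\cF k)_z)^w\phi'_\alpha u_z$ at $x$ is
\[
\phi'_\alpha(x)\int_{\mathbb R^m}(\phi_\alpha\varrho k)\big(x+\tfrac h2v',v',z\big)\,(\phi'_\alpha u)(x+hv',z)\,dv',
\]
where $dv'$ is Lebesgue measure and $v'$ is bounded on the support. For small $h$, substitute $x+hv'=\exp_x(hv)$. Then $v'=v+O(h)$ and $\varrho(x)dv'=(1+O(h))dv$, uniformly. The expression becomes $\int k_{\alpha,h}(x,v,z)u(\exp_x(hv),z)dv$, where $k_{\alpha,h}\to(\phi'_\alpha)^2\phi_\alpha k=\phi_\alpha k$ in $\sC_c(\sT)$. Take $k_h=\sum_\alpha k_{\alpha,h}$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{s4.3}

Let $\omega_{p,j}$ be as in \eqref{omega}. By \eqref{bdd}, $|\omega_{p,j}(\sA)|\leqslant C\|\sA\|_\ell$. Since $W_h(1,u)=\|u\|_{L^2}^2$, in proving \eqref{int} we may assume that $\sA$ has mean zero on $q^*(S^*X)$.

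Fix $0<\tau<1$ and $\chi\in\sC_c^\infty((0,\infty))$ equal to $1$ on $[\tau,1]$. Put
\[
b(x,\xi,z)=\chi(|\xi|)\sA(x,\xi/|\xi|,z),\qquad k=\theta(|v|/R)\cF^{-1}b,
\]
with $R$ so large that $\|\cF k-b\|_\ell\leqslant\tau$. We have $\Pi b=0$, and hence $\Pi k=0$. Let $k_h$ be given by Lemma \ref{compare}.

Let $\lambda$ be large and $h=\lambda^{-1/2}$. If $\tau^2\lambda\leqslant\lambda_{p,j}\leqslant\lambda$, then $t=h/h_{p,j}\in[\tau,1]$. Rescaling $\xi$ in \eqref{weyl} gives $W_h(b,u)=W_{h_{p,j}}(b_t,u)$, where $b_t(x,\xi,z)=b(x,t\xi,z)$. The symbols $\sA-b_t$ are bounded in $S^0$ and vanish on $q^*(S^*X)$. So Lemma \ref{shell}, \eqref{bdd} and Lemma \ref{compare} give
\[
|\omega_{p,j}(\sA)|\leqslant|W_h(b,u_{p,j})|+C_\tau h\leqslant|I_h(k_h,u_{p,j})|+C\tau+C_\tau h,
\]
with $C$ independent of $\tau$. By Lemma \ref{count}, at most $Cd_p\tau^m\lambda^{m/2}$ indices $j$ have $\lambda_{p,j}<\tau^2\lambda$. Proposition \ref{key} now yields
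\[
\limsup_{\lambda\to\infty}\Var_\lambda(\omega(\sA))\leqslant C\big(\tau^2+\tau^m\|\sA\|_\ell^2\big).
\]
Letting $\tau\to0$ proves \eqref{int}.

Finally, let $E$ be the space of symbols supported in $\{|\xi|\leqslant2\}$, with the norm $\|\cdot\|_\ell$. It is separable, because it embeds isometrically in a finite product of spaces of continuous functions on compact metric spaces. Lemma \ref{extract} provides a set $\mathbb B$ satisfying \eqref{dens} such that \eqref{full} holds on $E$. For any $\sA\in S^0$, we have $\theta(|\xi|)\sA\in E$, and $\omega_{p,j}(\sA)=\omega_{p,j}(\theta(|\xi|)\sA)+O(h_{p,j})$ by Lemma \ref{shell}. Hence \eqref{full} holds on all of $S^0$. \qed

\end{document}
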